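# A short proof of the Burdzy–Chen approximation theorems for reflected Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdzy and Chen proved that myopically conditioned Brownian motion converges to reflected Brownian motion in every bounded domain, and that simple random walks do so under a density condition. We prove both theorems by one short argument. A single inequality for reversible chains gives tightness and also identifies the limit. The Neumann boundary condition enters only through the definition of the weak derivative.

## 1. Introduction

### 1.1 The theorem

Let $D\subset\mathbb R^n$ be a bounded domain, $m$ Lebesgue measure on $D$, and $\|\cdot\|$ the norm of $L^2(D)$. Let $L$ be the self-adjoint generator of the form $\frac12\int_D|\nabla u|^2$ on $W^{1,2}(D)$. Thus every $u\in\operatorname{Dom}L$ lies in $W^{1,2}(D)$ and satisfies
$$\int_D\nabla u\cdot\nabla v+2\int_D(Lu)\,v=0\qquad\text{for all }v\in W^{1,2}(D).\tag{1}$$

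*Reflected Brownian motion* (RBM) is the continuous Markov process in $\overline D$ with semigroup $P_t=e^{tL}$. It can be started from every $x\in D$, and it is a Brownian motion until it leaves $D$ (see [3, 7] and [1, §1]). We use nothing else about it.

As in [1], initial distributions are finite measures, not necessarily normalized. Weak convergence on $D$ is tested against bounded continuous functions on $D$.

**Myopic conditioning.** Let $h=2^{-k}$. On each interval $[jh,(j+1)h]$, the process $X^k$ runs from its current position as a Brownian motion conditioned to stay in $D$ for time $h$. Let $Y^k$ be the linear interpolation of $X^k$ between the times $jh$.

**Random walks.** Assume $0\in D$ and let $\varepsilon=2^{-k}$. Let $D_k$ be the set of points of $\varepsilon\mathbb Z^n$ reachable from $0$ along lattice edges contained in $D$. Join two points of $D_k$ if they are at distance $\varepsilon$. If $v_k(x)$ is the degree of $x$, simple random walk on $D_k$ has the reversible measure $m_k(x)=v_k(x)\varepsilon^n/(2n)$.

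**Theorem 1 (Burdzy–Chen).** *Fix $T>0$.*

*(a) Let $D$ be any bounded domain, and let $\mu_k\to\mu$ weakly on $D$. Started from $\mu_k$, both $X^k$ and $Y^k$ converge in law in $C([0,T],\mathbb R^n)$ to RBM started from $\mu$.*

*(b) Suppose that $\partial D$ is Lebesgue null and that $C^1(\overline D)$ is dense in $W^{1,2}(D)$. Start simple random walk on $D_k$ from $m_k$. With time step $\varepsilon^2$ and linear interpolation, it converges in law in $C([0,T],\mathbb R^n)$ to $(X_{t/n})$, where $X$ is RBM started from $m$. The walk without interpolation, and the continuous-time walk with mean holding time $\varepsilon^2$, converge to the same limit in the Skorokhod space.*

Part (a) contains Theorems 5.1, 5.5, 5.6 and 5.9 of [1], where the $\mu_k$ are either stationary or carried by one compact set. Part (b) contains Theorems 2.4 and 3.3 of [1].

Here $C^1(\overline D)$ denotes the restrictions of functions in $C^1(\mathbb R^n)$. Our proof also applies if edges that leave $D$ are deleted from the graph. In that case one may use the larger class of $g\in C^1(D)$ for which $g$ and $\nabla g$ extend continuously to $\overline D$. Section 6.2 shows that nothing is lost by these conventions.

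### 1.2 Earlier proofs

Stroock and Varadhan [14] proved an invariance principle in $C^2$ domains. The only proof of Theorem 1 in full generality that I know is that of [1]. It uses:

- a separate tightness argument for each scheme;
- the Markov property of subsequential limits;
- monotonicity lemmas for powers of the transition operator, to bound the Dirichlet form of a limit;
- Fukushima's decomposition on the Martin–Kuramochi compactification, in the myopic case;
- Silverstein's theorem on the maximality of the reflected Dirichlet space.

The second item is asserted without proof in [1]. The sequel [2] points this out, supplies a proof for lattice walks, and treats a modified walk in arbitrary bounded domains.

Later work assumes more regularity. Chen and Fan [4] prove a local limit theorem in Lipschitz domains. Hino, Maki and Matsuura [9] use generator convergence in $C^{1,\alpha}$ domains that admit a smooth core. Another general route to such results is Mosco convergence on varying Hilbert spaces [10], together with a separate tightness proof.

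### 1.3 What is new

The new contribution is a convergence criterion (Theorem 2) and the resulting proof of Theorem 1. The hypotheses of the criterion concern a single step of the chain. The proof needs none of the five ingredients above, and no convergence theory for forms or semigroups. The Markov property of the limit is a conclusion.

The obstacle to a direct martingale-problem proof is that we control neither $u\in\operatorname{Dom}L$ nor the drift of the chain near $\partial D$. We avoid it by approximating $u$ and $\nabla u$ *separately*. We replace $u$ by a smooth function $g$ with no boundary condition. We replace $\nabla u$ by a compactly supported field $F$, which need not be a gradient. The line integral of $F$ along the chain sees only the interior of $D$. Its difference from the increment of $g$ is antisymmetric under time reversal, and reversibility makes that difference small.

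The ingredients are classical. Lemma 1 is the forward–backward decomposition of Lyons and Zheng [11], in a discrete form as in [13]; that decomposition is used for tightness in [1]. Lemma 2 is the duality behind the space $H_0(\operatorname{div})$ [8]. The resolvent argument for uniqueness is standard [5, §4.4]. The idea of reducing to a stationary start by waiting a short time is from [1].

## 2. Two lemmas

Call a Markov chain $(\xi_j)$ *reversible* if $(\xi_0,\xi_1)$ and $(\xi_1,\xi_0)$ have the same law. It is then stationary, and $(\xi_0,\dots,\xi_N)$ has the same law as its reversal. We write $\|\cdot\|_p$ for $L^p$ norms of random variables.

**Lemma 1.** *Let $(\xi_j)$ be reversible, $a(x,y)=-a(y,x)$, and $2\le p<\infty$. Then*
$$\Big\|\sum_{j=0}^{N-1}a(\xi_j,\xi_{j+1})\Big\|_p\le C_p\sqrt N\,\|a(\xi_0,\xi_1)\|_p .$$

*Proof.* Assume that $\alpha=\|a(\xi_0,\xi_1)\|_p$ is finite. Put $b(x)=E[a(\xi_0,\xi_1)\mid\xi_0=x]$, so that $\|b(\xi_j)\|_p\le\alpha$. The variables $\eta_j=a(\xi_j,\xi_{j+1})-b(\xi_j)$ are martingale differences. For $M=\sum_{j<N}\eta_j$, the inequalities of Burkholder and Minkowski give
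$$\|M\|_p\le c_p\Big\|\sum_{j<N}\eta_j^2\Big\|_{p/2}^{1/2}\le 2c_p\sqrt N\,\alpha .$$
Let $\widehat M$ be the same functional of $(\xi_N,\dots,\xi_0)$. It has the same law as $M$. By antisymmetry,
$$2\sum_{j<N}a(\xi_j,\xi_{j+1})=M-\widehat M+b(\xi_0)-b(\xi_N).$$
Take $L^p$ norms. ∎

A *test field* is an element of $C_c^\infty(D;\mathbb R^n)$, extended by zero outside $D$.

**Lemma 2.** *For each $u\in\operatorname{Dom}L$ there are test fields $F_i$ with $F_i\to\nabla u$ and $\operatorname{div}F_i\to2Lu$ in $L^2(D)$.*

*Proof.* Suppose that $(V,v)\in L^2(D;\mathbb R^n)\times L^2(D)$ is orthogonal to $(F,\operatorname{div}F)$ for every test field $F$. By the definition of the weak derivative, $v\in W^{1,2}(D)$ and $V=\nabla v$. By (1), $(V,v)$ is then orthogonal to $(\nabla u,2Lu)$. Hence $(\nabla u,2Lu)$ lies in the closure of the linear space of pairs $(F,\operatorname{div}F)$. ∎

## 3. The criterion

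For each $k$, let $(\xi_j)$ be a reversible chain in $D$ with marginal $m_k$, and let $h=h_k\to0$. We suppress $k$ in the notation for the chain. Let $Y^k$ be the polygonal path with $Y^k_{jh}=\xi_j$. For a test field $F$, put
$$\omega_F(x,y)=\tfrac12\big(F(x)+F(y)\big)\cdot(y-x).$$
This is the trapezoidal rule for the line integral of $F$. It is antisymmetric in $x$ and $y$.

**Theorem 2.** *Assume the following as $k\to\infty$.*

**(A)** *$m_k\to m$ weakly on $D$, and $\|\xi_1-\xi_0\|_4=O(\sqrt h)$.*

**(B)** *For every test field $F$,*
$$\big\|E[\omega_F(\xi_0,\xi_1)\mid\xi_0]-\tfrac h2\operatorname{div}F(\xi_0)\big\|_1=o(h).$$

**(C)** *There are a constant $C_0$ and a dense set $\mathcal G\subset W^{1,2}(D)$ of bounded continuous functions on $D$ such that, for all $g\in\mathcal G$ and all test fields $F$,*
$$\limsup_k\,h^{-1/2}\,\|g(\xi_1)-g(\xi_0)-\omega_F(\xi_0,\xi_1)\|_2\le C_0\|\nabla g-F\| .$$

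*Then $Y^k$ converges in law in $C([0,\infty),\mathbb R^n)$ to RBM started from $m$.*

*Proof.* **Tightness.** Apply Lemma 1 with $p=4$ to the coordinates of $y-x$. By (A),
$$\|Y^k_t-Y^k_s\|_4\le C|t-s|^{1/2}$$
for $s,t\in h\mathbb Z_+$. By linear interpolation this holds for all $s,t$, with a larger constant. Kolmogorov's criterion gives tightness.

Let $X$ be a subsequential limit. By (A), each $X_t$ has law $m$. In particular, $X_t\in D$ almost surely for each $t$.

**The martingale problem.** Fix $s_1,\dots,s_l\le s<t$ and a continuous function $\varphi$ with $|\varphi|\le1$. Write $[r]=\lfloor r/h\rfloor$ and put
$$H=\varphi(X_{s_1},\dots,X_{s_l}),\qquad H_k=\varphi(\xi_{[s_1]},\dots,\xi_{[s_l]}).$$
Take $g\in\mathcal G$ and a test field $F$. The function $a(x,y)=g(y)-g(x)-\omega_F(x,y)$ is antisymmetric. With all sums over $[s]\le j<[t]$,
$$
\begin{aligned}
&g(\xi_{[t]})-g(\xi_{[s]})-\tfrac h2\sum\operatorname{div}F(\xi_j)\\
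&\qquad=\sum a(\xi_j,\xi_{j+1})+\sum\Big(\omega_F(\xi_j,\xi_{j+1})-\tfrac h2\operatorname{div}F(\xi_j)\Big).
\end{aligned}\tag{2}
$$

Multiply by $H_k$, take expectations, and let $k\to\infty$ along the subsequence. The last sum contributes $o(1)$, by (B) and the Markov property of the chain. The sum of the $a(\xi_j,\xi_{j+1})$ is bounded using Lemma 1 with $p=2$ and (C). The left side passes to the limit because $g$ is bounded and continuous on $D$, and $X_s,X_t\in D$ almost surely. We obtain
$$\Big|E\Big[H\Big(g(X_t)-g(X_s)-\tfrac12\int_s^t\operatorname{div}F(X_r)\,dr\Big)\Big]\Big|\le C\sqrt{t-s}\;\|\nabla g-F\|,\tag{3}$$
with $C$ independent of $g$ and $F$.

Since $X_r$ has law $m$, the functionals $f\mapsto E[Hf(X_r)]$ are bounded on $L^2(D)$, uniformly in $r$. Given $u\in\operatorname{Dom}L$, let $g\to u$ in $W^{1,2}(D)$ and take $F=F_i$ from Lemma 2. The right side of (3) tends to zero, so
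$$E[Hu(X_t)]-E[Hu(X_s)]=\int_s^tE[H\,Lu(X_r)]\,dr.\tag{4}$$

**Identification.** Let $f\in C_b(\mathbb R^n)$ and $\lambda>0$, and take
$$u=(\lambda-L)^{-1}f=\int_0^\infty e^{-\lambda r}P_rf\,dr .$$
Multiply (4) by $\lambda e^{-\lambda(t-s)}$ and integrate over $t>s$. Since $\lambda u-Lu=f$, this gives
$$\int_0^\infty e^{-\lambda r}E[Hf(X_{s+r})]\,dr=E[Hu(X_s)]=\int_0^\infty e^{-\lambda r}E[H\,P_rf(X_s)]\,dr .$$
The two expectations under the integrals are bounded and continuous in $r$. By uniqueness of Laplace transforms, they are equal.

Thus $X$ is a Markov process with semigroup $P_t$ and initial distribution $m$. Every subsequential limit is therefore RBM started from $m$. ∎

## 4. Proof of Theorem 1(a)

Let $B$ be Brownian motion and $\tau$ its exit time from $D$. Write $\mathbf W_x$ for its law and expectation when started at $x$, and put $\mathbf W_m=\int_D\mathbf W_x\,dx$. Let $d_t=\operatorname{diam}B[0,t]$. By scaling and Markov's inequality,
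$$\mathbf W_x[d_t^{\,p}]=c_{n,p}\,t^{p/2},\qquad \mathbf W_x(d_t\ge\delta)\le Ct^2/\delta^4.\tag{5}$$

### 4.1 Stationary start

Put $q_k(x)=\mathbf W_x(\tau>h)$ and $m_k=q_k\,m$. Start $X^k$ from $m_k$, and set $\xi_j=X^k_{jh}$. The first piece $X^k|_{[0,h]}$ then has law $\mathbf W_m(\,\cdot\,;\tau>h)$.

This law is invariant under time reversal, because both $\int_{\mathbb R^n}\mathbf W_x\,dx$ and the event $\{B[0,h]\subset D\}$ are. So the chain is reversible. We check the hypotheses of Theorem 2.

**(A)** This follows from (5) and the fact that $q_k\uparrow1$ on $D$.

**(B)** Put $U=\omega_F(B_0,B_h)-\frac h2\operatorname{div}F(B_0)$. The norm in (B) equals $\int_D|\mathbf W_x[U;\tau>h]|\,dx$. Gaussian integration by parts gives
$$\mathbf W_x[U]=\tfrac h2\,\mathbf W_x[\operatorname{div}F(B_h)-\operatorname{div}F(x)]=o(h),$$
uniformly in $x$.

If $U\ne0$, then $B_0$ or $B_h$ lies in $\operatorname{supp}F$. If also $\tau\le h$, then $d_h\ge\operatorname{dist}(\operatorname{supp}F,\partial D)>0$. Since $|U|\le C(d_h+h)$, Cauchy–Schwarz and (5) give $\mathbf W_x[|U|;\tau\le h]=O(h^{3/2})$, uniformly in $x$. This proves (B).

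**(C)** Let $\mathcal G$ consist of the bounded functions in $C^\infty(D)\cap W^{1,2}(D)$. By the Meyers–Serrin theorem [12], $C^\infty(D)\cap W^{1,2}(D)$ is dense in $W^{1,2}(D)$ for every open $D$. Also $R\tanh(g/R)\to g$ in $W^{1,2}(D)$ as $R\to\infty$. So $\mathcal G$ is dense.

For $g\in\mathcal G$, let $G$ be $\nabla g$ extended by zero, and put
$$I=\int_0^h\big(G(B_t)-F(B_0)\big)\cdot dB_t .$$
Since $G\in L^2(\mathbb R^n)$, this is defined for almost every starting point. Itô's isometry and the continuity of translation in $L^2$ give
$$\mathbf W_m[I^2]\le\int_0^h\mathbf W_0\Big[\|G(\cdot+B_t)-F\|^2_{L^2(\mathbb R^n)}\Big]dt=h\|\nabla g-F\|^2+o(h).\tag{6}$$

On $\{\tau>h\}$, Itô's formula, localized to compact subsets of $D$, reads
$$I=g(B_h)-g(B_0)-F(B_0)\cdot(B_h-B_0)-\tfrac12\int_0^h\Delta g(B_t)\,dt .$$
Let $\widehat I$ be the right side evaluated on the reversed path. The Laplacian term is unchanged by reversal, so
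$$g(B_h)-g(B_0)-\omega_F(B_0,B_h)=\tfrac12(I-\widehat I).$$
Under $\mathbf W_m(\,\cdot\,;\tau>h)$, the variables $I$ and $\widehat I$ have the same law. Hence (6) gives (C) with $C_0=1$.

By Theorem 2, $Y^k$ converges to RBM started from $m$. On each interval $[jh,(j+1)h]$, the distance $|X^k-Y^k|$ is at most the diameter of that piece of $X^k$. By stationarity and (5),
$$P\Big(\sup_{t\le T}|X^k_t-Y^k_t|\ge\delta\Big)\le(T/h+1)\,m(D)\,Ch^2/\delta^4\to0 .$$
So $X^k$ has the same limit.

### 4.2 Arbitrary start

Let $X$ denote RBM, and let $Z^k$ be either $X^k$ or $Y^k$. It suffices to show that $E_{\mu_k}\Phi(Z^k)\to E_\mu\Phi(X)$ for every 1-Lipschitz function $\Phi:C([0,T],\mathbb R^n)\to[0,1]$.

Fix a dyadic $s\in(0,T)$, and take $k$ so large that $s$ is a multiple of $h$. For $Z\in\{Z^k,X\}$ define
$$\Psi(w)=\Phi\big(t\mapsto w_{(t-s)^+}\big),\qquad \psi_Z(y)=E_y\Psi(Z)\quad(y\in D),$$
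and set $\psi_Z=0$ outside $D$. Then $\Psi(Z_{s+\cdot})=\Phi(Z_{\cdot\vee s})$, which differs from $\Phi(Z)$ by at most $\operatorname{diam}Z[0,s]$.

Started from $x\in D$, the laws of $X|_{[0,s]}$ and $X^k|_{[0,s]}$ both dominate $\mathbf W_x(\,\cdot\,;\tau>s)$. For $X$ this holds because it is a Brownian motion until it leaves $D$. For $X^k$ it holds because its density with respect to $\mathbf W_x$ is
$$\mathbf 1_{\{\tau>s\}}\prod_{0\le j<s/h}q_k(B_{jh})^{-1}\ \ge\ \mathbf 1_{\{\tau>s\}} .$$
In both cases the remaining mass is $\mathbf W_x(\tau\le s)$. The same is true for $Y^k$ with $B$ replaced by its interpolation, which has the same endpoint and no larger diameter. The Markov property at time $s$ therefore gives
$$\big|E_x\Phi(Z)-\mathbf W_x[\psi_Z(B_s)]\big|\le e_s(x):=2\,\mathbf W_x(\tau\le s)+\mathbf W_x[d_s].\tag{7}$$

Let $\rho_k$ and $\rho$ be the densities of $B_s$ under the initial distributions $\mu_k$ and $\mu$. They are Gaussian convolutions. So $\rho$ is bounded and continuous, and $\rho_k\to\rho$ boundedly and pointwise. Since also $q_k\to1$, Section 4.1 yields
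$$\int_D\rho_k\psi_{Z^k}\,dm=E_{m_k}[\rho(Z^k_0)\Psi(Z^k)]+o(1)\longrightarrow E_m[\rho(X_0)\Psi(X)]=\int_D\rho\,\psi_X\,dm .$$

Integrating (7) against $\mu_k$ and $\mu$, we conclude that
$$\limsup_k|E_{\mu_k}\Phi(Z^k)-E_\mu\Phi(X)|\le\sup_k\int e_s\,d\mu_k+\int e_s\,d\mu .$$
By (5), $e_s\to0$ as $s\to0$, boundedly and uniformly on compact subsets of $D$. The weakly convergent sequence $(\mu_k)$ is tight in $D$, so the right side tends to zero. ∎

## 5. Proof of Theorem 1(b)

Take $h=\varepsilon^2/n$, which amounts to speeding up time by the factor $n$. Under the law of $(\xi_0,\xi_1)$, every oriented edge has mass $\varepsilon^n/(2n)$. So the chain is reversible. We need one geometric fact:

$(*)$ *If $K\subset D$ is compact and $k$ is large, every lattice point of $K$ is a vertex of degree $2n$.*

To see this, enlarge $K$ to a connected compact subset of $D$ containing $0$. The closed lattice cubes meeting $K$ are connected through common faces, and they lie in $D$ for large $k$.

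**(A)** Each step has length $\sqrt{nh}$. By $(*)$, $\int f\,dm_k\to\int f\,dm$ for $f\in C_c(D)$. The cubes of side $\varepsilon$ centred at the vertices have disjoint interiors and lie within distance $\sqrt n\,\varepsilon$ of $D$. Since $\partial D$ is null, $\limsup_k m_k(D)\le m(D)$. Hence $m_k\to m$ weakly on $D$.

**(B)** At vertices farther than $\varepsilon$ from $\operatorname{supp}F$, both terms in (B) vanish. At the other vertices, $(*)$ gives, for large $k$,
$$E[\omega_F(\xi_0,\xi_1)\mid\xi_0=x]=\frac{\varepsilon}{4n}\sum_{i=1}^n e_i\cdot\big(F(x+\varepsilon e_i)-F(x-\varepsilon e_i)\big)=\tfrac h2\operatorname{div}F(x)+O(\varepsilon^3).$$

**(C)** Take $\mathcal G=C^1(\overline D)$. By the mean value theorem and the uniform continuity of $\nabla g$ and $F$,
$$g(y)-g(x)-\omega_F(x,y)=(\nabla g-F)(x)\cdot(y-x)+o(\varepsilon),$$
uniformly over edges. Since $\int|\nabla g-F|^2\,dm_k\to\|\nabla g-F\|^2$, condition (C) holds with $C_0=\sqrt n$.

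Theorem 2 now gives the convergence of the interpolated walk $Y^k$. The other two walks are $Y^k_{\sigma_k(t)}$, where $\sigma_k(t)=h\lfloor t/h\rfloor$ or $\sigma_k(t)=h\,\Pi(t/h)$, and $\Pi$ is an independent Poisson process of rate one.

In both cases $\sigma_k(t)\to t$ locally uniformly in probability. Since $(Y^k)$ is tight in $C([0,\infty),\mathbb R^n)$, it follows that $\sup_{t\le T}|Y^k_{\sigma_k(t)}-Y^k_t|\to0$ in probability. So these walks have the same limit. ∎

This completes the proof of Theorem 1.

## 6. Two complements

Neither complement is used above.

### 6.1 Random walks in arbitrary bounded domains

The constant in (C) need not be sharp. This gives a short proof of the main theorem of [2] in the Euclidean topology, without the sharp energy estimate [2, Theorem 2.1] that is the technical core of that paper. We do not treat the finer compactification also considered there.

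Fix $c\in(0,1)$. Consider the closed cubes of the lattice $\varepsilon\mathbb Z^n$ that lie in $D$ at distance greater than $c\varepsilon$ from $\partial D$. Keep those connected to a cube containing $0$ by a chain of such cubes with common faces. Let $\Gamma_k$ be the graph of their vertices and edges.

**Theorem 3.** *With $\Gamma_k$ in place of $D_k$, the conclusions of Theorem 1(b) hold in every bounded domain.*

*Proof.* Property $(*)$, condition (B) and the time changes are as in Section 5.

For (A), note that each cube has $2^n$ vertices, each of mass at most $\varepsilon^n$. For large $k$, the vertices within distance $\delta$ of $\partial D$ therefore have total mass at most
$$2^n\,m\{x\in D:\operatorname{dist}(x,\partial D)<2\delta\}.$$
This tends to zero with $\delta$. Together with $(*)$, it gives $m_k\to m$ weakly on $D$.

Theorem 2 remains valid if, on the left side of (C), $g$ is replaced by functions $g_k$ with $\int|g_k-g|\,dm_k\to0$. Indeed, writing (2) for $g_k$ changes its left side by $o(1)$ in $L^1$.

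Take $\mathcal G$ as in Section 4.1, and let $g_k(x)$ be the average of $g$ over the ball of radius $c\varepsilon$ about the vertex $x$. Then $g_k-g\to0$ boundedly and locally uniformly, so $\int|g_k-g|\,dm_k\to0$.

For an edge $xy$, let $\nu$ be the uniform law on the segment $[x,y]$ convolved with the uniform law on $\{|z|<c\varepsilon\}$. Then
$$g_k(y)-g_k(x)-\omega_F(x,y)=(y-x)\cdot\int(\nabla g-F)\,d\nu+O(\varepsilon^2).$$
The measure $\nu$ has density at most $C\varepsilon^{-n}$ and is carried by $\{z\in D:|z-x|<2\varepsilon\}$. These sets have bounded overlap. Square, apply Jensen's inequality, and sum over oriented edges with weight $\varepsilon^n/(2n)$. The result is at most $C\varepsilon^2\|\nabla g-F\|^2+O(\varepsilon^4)$, where $C$ depends only on $n$ and $c$. This is the modified condition (C). ∎

### 6.2 The meaning of $C^1(\overline D)$

In [1], $C^1(\overline D)$ consists of the functions with "continuous first derivatives on $\overline D$". Suppose this means differentiability relative to $\overline D$, with a continuous derivative. Then restrictions of $C^1(\mathbb R^n)$ functions are dense in that class in the $C^1$ norm [6], and the hypothesis is the same as ours.

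Suppose instead it means only that $g$ and $\nabla g$ extend continuously to $\overline D$. Section 5 then applies to the graph whose edges lie in $D$. If edges leaving $D$ are kept, the statement is false under this reading, as the following example shows.

Let $S=(-1,1)^2$, and let $\Lambda\subset(-1,1)$ be a null Cantor set containing no dyadic rational. Put $D=S\setminus(\Lambda\times[\frac12,1))$. With all edges kept, the graphs for $D$ and $S$ coincide, so the walks converge to RBM in $S$. This differs from RBM in $D$, because $W^{1,2}(D)\ne W^{1,2}(S)$.

Nevertheless, the larger class is dense in $W^{1,2}(D)$. After subtracting an element of $W^{1,2}(\mathbb R^2)$, a given $u\in W^{1,2}(D)$ vanishes on $\{x_2<\frac12\}$. It is then a limit of finite sums of functions $\mathbf 1_J(x_1)\phi(x)$, where $J$ is a component of $(-1,1)\setminus\Lambda$ and $\phi\in C^\infty(\mathbb R^2)$ vanishes near $\{x_2\le\frac12\}$.

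Approximate $\mathbf 1_J$ boundedly and almost everywhere by continuous Cantor staircase functions $\theta$ that are locally constant off $\Lambda$. On $D$, the function $\theta(x_1)\phi$ has gradient $\theta(x_1)\nabla\phi$. So it belongs to the larger class and converges to $\mathbf 1_J(x_1)\phi$ in $W^{1,2}(D)$.

## References

1. K. Burdzy and Z.-Q. Chen, Discrete approximations to reflected Brownian motion, *Ann. Probab.* 36 (2008), 698–727.
2. K. Burdzy and Z.-Q. Chen, Reflecting random walk in fractal domains, *Ann. Probab.* 41 (2013), 2791–2819.
3. Z.-Q. Chen, On reflecting diffusion processes and Skorokhod decompositions, *Probab. Theory Related Fields* 94 (1993), 281–315.
4. Z.-Q. Chen and W.-T. Fan, Hydrodynamic limits and propagation of chaos for interacting random walks in domains, arXiv:1311.2325.
5. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
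6. L. Frerick, L. Loosveldt and J. Wengenroth, Continuously differentiable functions on compact sets, *Results Math.* 75 (2020).
7. M. Fukushima, A construction of reflecting barrier Brownian motions for bounded domains, *Osaka J. Math.* 4 (1967), 183–215.
8. V. Girault and P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations*, Springer, 1986, Chapter I.
9. M. Hino, A. Maki and K. Matsuura, Discrete approximation of reflected Brownian motions by Markov chains on partitions of domains, arXiv:2310.08340.
10. K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, *Comm. Anal. Geom.* 11 (2003), 599–673.
11. T. J. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988), 249–271.
12. N. G. Meyers and J. Serrin, $H=W$, *Proc. Nat. Acad. Sci. USA* 51 (1964), 1055–1056.
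13. A. Naor, Y. Peres, O. Schramm and S. Sheffield, Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, *Duke Math. J.* 134 (2006), 165–197.
14. D. W. Stroock and S. R. S. Varadhan, Diffusion processes with boundary conditions, *Comm. Pure Appl. Math.* 24 (1971), 147–225.
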